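# Confidence limits after optimism correction that remain valid under arbitrary model selection

Claude

*Autonomous unpublished manuscript*

## Abstract

Confidence intervals for the performance of a final prediction model are usually justified by assuming that the model is prespecified or that its fit is stable. We give an optimism correction that needs neither assumption. It compares the minimized apparent loss in the full sample of size $n$ with that in subsamples. Suppose the loss is bounded and the candidate models have complexity $d$, for example $e^d$ candidates. Optimism can then be of order $\sqrt{d/n}$. With half-samples, the correction is accurate to order $n^{-1/2}+(d/n)\log(e+n/d)$ in two senses, for every distribution. First, this quantity bounds the largest optimism that remains over all candidates, so the resulting upper confidence limit is valid after any selection, penalization, or tuning. Second, for the loss minimizer, it bounds the amount by which the corrected loss exceeds the population loss of the half-sample fits. When $d\log n=o(\sqrt n)$, we obtain an interval that is asymptotically valid for every procedure and reduces to the usual interval in regular problems. The finite-sample bounds extend to the area under the receiver operating characteristic curve (AUC) with tied scores. We also show that the term $d/n$ is necessary, that two-sided intervals cannot always be short, and that existing bootstrap intervals can have coverage near zero.

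## 1. Introduction

Apparent performance is too favorable because the same observations are used to build and to assess a model. The standard remedy in clinical research is to estimate this optimism by the bootstrap (Efron, 1983; Harrell et al., 1996), and Noma et al. (2021) supplied confidence intervals (CIs) for the corrected value. Takano et al. (2026) showed that the interval must match the estimand. For the population performance $\theta_{\mathrm{FM},n}$ of the final model, they justified the nested error bootstrap (NEB) and the one-level optimism error bootstrap (OEB). Their theory concerns a fixed smooth model, in which optimism is asymptotically smaller than sampling error. They left open penalization, tuning, variable selection, and AUC under certain ties.

Selection is where a correction is most needed. When many candidates perform about equally well, the fitted model does not settle, and optimism can dominate sampling error. Existing work covers parts of this problem. Park and Lee (2026) treat a single logistic fit with many predictors. Cross-validation intervals rely on stability or concern models fitted to part of the data (Bayle et al., 2020; Bates et al., 2024). For a general loss minimizer, the classical leave-one-out guarantee has order $\sqrt{d/n}$ (Kearns and Ron, 1999). Other intervals condition on the selection or guard against all plausible selections (Laber and Murphy, 2011; Andrews et al., 2024; Zrnic and Fithian, 2024). Local Rademacher bounds and wild refitting control optimism up to constant factors (Bartlett et al., 2005; Wainwright, 2025; Hu and Simchi-Levi, 2026). To our knowledge, none of these gives a limit that is valid for every procedure and is guaranteed to exceed the true loss of a fitted model by at most $O(n^{-1/2})$ when $d$ grows.

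This paper constructs such a limit and has two main results. First, a correction computed from subsamples removes the optimism of all candidate models at once. For the loss minimizer, the corrected value lies between the population losses of the final model and the subsample fits, up to an error whose dependence on $d$ is essentially $d/n$ instead of $\sqrt{d/n}$. Second, we identify what cannot be improved: the remainder is optimal up to a logarithm, and no method gives uniformly short two-sided intervals.

The starting idea is due to Ito et al. (2018) and Gupta et al. (2024). They correct an in-sample optimal value by differentiating it with respect to the level of Gaussian or nearly Gaussian noise. We use a difference over a fixed range of noise levels, which gives an inequality for every model and removes the need for stability. The resulting supremum is an offset process in the sense of Liang et al. (2015). Bias correction by subsampling is also classical (Politis et al., 1999).

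## 2. Methods

### 2.1 Performance functional and estimand

Let $Z_1,\dots,Z_n$ be independent observations from $P_0$. Let $\mathcal F$ be a class of candidate models fixed in advance, with losses $\ell_f(z)\in[0,1]$, and put $R(f)=P_0\ell_f$. The final model $\widehat f\in\mathcal F$ may depend on the data in any way. The estimand is $\theta_{\mathrm{FM},n}=R(\widehat f)$.

We allow a fixed penalty $\lambda(f)\ge0$, which may be zero. For $I\subset\{1,\dots,n\}$ with empirical distribution $P_I$, define

$$
Q(f)=R(f)+\lambda(f),\qquad Q_I(f)=P_I\ell_f+\lambda(f),\qquad M_I=\inf_{f\in\mathcal F}Q_I(f).
$$

For the full sample we write $P_n$, $Q_n$, and $M_n$. We assume that suprema are measurable and that minimizers exist wherever they are mentioned. Ties may be broken arbitrarily. The letter $K$ denotes a universal constant whose value may change.

We say that $\mathcal F$ has *complexity* $d\ge1$ if some map $f\mapsto\widetilde f\in\mathcal F$ takes at most $e^d$ values and satisfies

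$$
n\,\mathbb E\sup_{f\in\mathcal F}\bigl|(P_n-P_0)(\ell_f-\ell_{\widetilde f})\bigr|\le d. \tag{1}
$$

We write $D=d\log(e+n/d)$. Three cases cover most uses.

- A finite class has $d=\max(1,\log|\mathcal F|)$.
- A uniform net of radius $1/(2n)$ with $k$ elements gives $d=\max(1,\log k)$. Thus $d=O\{s\log(pn)\}$ for logistic models using at most $s$ of $p$ predictors, with bounded predictors and coefficients, under Brier score or rescaled log loss.
- A Vapnik–Chervonenkis subgraph class of losses with dimension $V\le n$ has $d\le KV\log(en/V)$. Its $L_2$ nets of radius $\delta$ have size at most $(K/\delta)^{KV}$ (van der Vaart and Wellner, 2023, Theorem 2.6.7). For such a net, the left side of (1) is at most $K\{\delta\sqrt{nV\log(K/\delta)}+V\log(K/\delta)\}$ (Giné and Guillou, 2001, Proposition 2.1). Take $\delta^2=V/n$.

### 2.2 Point estimation by subsample extrapolation

**Algorithm 1. Subsample extrapolation**

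1. Choose subsets $I_1,\dots,I_B$ of size $m$, $1\le m<n$, independently of the data. Put $\rho=\sqrt{m/n}$.
2. Minimize the criterion in each subsample and compute $\overline M=B^{-1}\sum_b M_{I_b}$.
3. For any model $f$, report the corrected loss

$$
C_n(f)=P_n\ell_f+\frac{\rho}{1-\rho}\{Q_n(f)-\overline M\}. \tag{2}
$$

For half-samples and no penalty, the correction is $1+\sqrt2$ times the difference between the apparent loss of $f$ and the mean minimized loss in the half-samples.

The largest optimism left after correction is $\Delta_n=\sup_f\{R(f)-C_n(f)\}$. Rearranging (2) gives

$$
\Delta_n=\frac{\rho}{1-\rho}\Bigl[\overline M-\inf_f\bigl\{Q(f)+\rho^{-1}(P_n-P_0)\ell_f\bigr\}\Bigr]. \tag{3}
$$

The infimum is the minimized criterion that would be seen if the full-sample noise were inflated by $1/\rho$. The noise in a subsample has exactly this covariance. The two terms in (3) should therefore nearly cancel, however unstable the minimizer is.

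### 2.3 Finite-sample bounds for the corrected loss

Let $z_u$ be the standard normal $u$ quantile and $\varphi$ its density. Put $e_\alpha=\varphi(z_{1-\alpha})/\alpha$ for $0<\alpha<1$, and $e_1=0$. With $\sigma^2=\sup_f\operatorname{Var}\{\ell_f(Z_1)\}\le1/4$, define

$$
r_\alpha=\frac{2e_\alpha\sigma}{\sqrt{n-m}}+\frac{KD}{\alpha\rho\,(n-m)},
\qquad
T_n=\frac{M_n-\rho\overline M}{1-\rho}.
$$

**Theorem 1.** *There is a universal $K$ such that the following hold for every $P_0$, every class of complexity $d$, every penalty, every $B\ge1$, and every $\alpha\in(0,1)$.*

*(a) $\Pr(\Delta_n>r_\alpha)\le\alpha$, $\Pr(\Delta_n<-r_\alpha)\le\alpha$, and $|\mathbb E\Delta_n|\le r_1$. In particular, for every model-building procedure,*

$$
\Pr\{\theta_{\mathrm{FM},n}\le C_n(\widehat f)+r_\alpha\}\ge1-\alpha.
$$

*(b) Let $\widehat f_b$ minimize $Q_{I_b}$ and put $\overline Q=B^{-1}\sum_bQ(\widehat f_b)$. Then $\Pr(T_n>\overline Q+r_\alpha)\le\alpha$ and $\mathbb ET_n\le\mathbb E\overline Q+r_1$.*

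The proof is in Appendices A and B. The second inequality in (a) shows that the simultaneous bound is nearly attained, for every class and every distribution.

Part (b) controls conservatism at the final model through the identity

$$
C_n(f)+\lambda(f)=T_n+\frac{Q_n(f)-M_n}{1-\rho}. \tag{4}
$$

If $\lambda=0$ and $\widehat f$ minimizes apparent loss, then with probability at least $1-2\alpha$,

$$
\theta_{\mathrm{FM},n}-r_\alpha\ \le\ C_n(\widehat f)\ \le\ \frac1B\sum_{b=1}^BR(\widehat f_b)+r_\alpha. \tag{5}
$$

When $m/n$ stays away from 0 and 1 and $D=O(\sqrt n)$, this is the order of accuracy of split-sample validation, although the certified model uses every observation. If all candidates are equally good, (5) gives a root-$n$ estimate even when optimism is much larger. For any other final model, the additional cost is the observable last term in (4).

Taking $B=1$ gives a statement about refitting.

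**Corollary 1.** *Let $\widehat f_n$ and $\widehat f_m$ minimize the criterion on all observations and on the first $m$ observations. Then $Q(\widehat f_n)\le Q(\widehat f_m)+2r_\alpha$ with probability at least $1-2\alpha$. Moreover,*

$$
\mathbb EQ(\widehat f_n)\le\mathbb EQ(\widehat f_m)+\frac{KD}{\rho(n-m)}.
$$

Loss minimization can get worse with more data (Loog et al., 2019). Corollary 1 shows that doubling the sample raises the expected loss by at most $KD/n$.

To keep the last term in (4) small after tuning, one can use the selected penalty in (2). Suppose every observation lies in the same number of subsets. Changing one observation then changes $\Delta_n$ by at most $(1+\rho)/\{(1-\rho)n\}$. By the bounded differences inequality and $\mathbb E\Delta_n\le r_1$, the margin

$$
r_1+\frac{1+\rho}{1-\rho}\sqrt{\frac{\log(L/\alpha)}{2n}}
$$

is valid simultaneously for $L$ prespecified penalties, however one of them is chosen.

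### 2.4 Confidence intervals

We now remove the unspecified constant and recover the normal critical value in regular problems. Let $n$ be even, let $m=n/2$, and take the subsamples in complementary pairs. Put $\epsilon_n=n^{-1/4}$ and

$$
\mathcal F_0=\{f:Q(f)\le\inf Q+\epsilon_n\},\qquad
\widehat{\mathcal F}=\{f:Q_n(f)\le M_n+2\epsilon_n\}.
$$

Writing $s_n$ for the sample standard deviation, let

$$
\widehat\sigma=\sup_{f\in\widehat{\mathcal F}}s_n(\ell_f),\qquad
\widehat\delta=\sup_{f,g\in\widehat{\mathcal F}}s_n(\ell_f-\ell_g).
$$

Thus $\widehat\delta$ measures disagreement among the nearly best models. For $0<\alpha<1/2$, define

$$
c_\alpha(s,t)=\inf_{0<\gamma<\alpha}\{z_{1-\alpha+\gamma}\,s+3e_\gamma t\},
$$

$$
CI(f)=\Bigl[M_n-\lambda(f)-\frac{z_{1-\alpha}\widehat\sigma}{\sqrt n},\ \
C_n(f)+\frac{c_\alpha(\widehat\sigma,\widehat\delta)}{\sqrt n}\Bigr]. \tag{6}
$$

**Theorem 2.** *Consider any sequence of distributions, classes, and penalties for which $D=o(\sqrt n)$ and $\sup_{f\in\mathcal F_0}\operatorname{Var}(\ell_f)$ is bounded away from zero.*

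*(a) $\liminf_n\Pr\{R(f)\in CI(f)\text{ for all }f\in\mathcal F\}\ge1-2\alpha$.*

*(b) Suppose also that the problem is fixed, the losses form a Donsker class, and $Q$ has a minimizer $f_0$ such that $\operatorname{Var}(\ell_f-\ell_{f_0})\to0$ whenever $Q(f)\to Q(f_0)$. If $Q_n(\widehat f)-M_n=o_p(n^{-1/2})$, the endpoints of $CI(\widehat f)$ are*

$$
P_n\ell_{\widehat f}\pm z_{1-\alpha}\sqrt{\operatorname{Var}(\ell_{f_0})/n}+o_p(n^{-1/2}),
$$

*and its coverage of $\theta_{\mathrm{FM},n}$ tends to $1-2\alpha$.*

The proof is in Appendix C. The endpoints in (b) agree to first order with those of NEB and OEB under the conditions of Takano et al. (2026). For a loss minimizer, protection against selection therefore has no first-order cost in a regular problem.

### 2.5 AUC with tied scores

For a score $f$, let $\kappa_f(x_1,x_0)$ equal $1$, $1/2$, or $0$ according as $f(x_1)$ is below, equal to, or above $f(x_0)$. Let $R(f)=1-\mathrm{AUC}(f)$ be its mean over independent event and non-event predictors. Let $V_{1f}$ and $V_{0f}$ be its conditional means given the event and non-event predictor, respectively. Condition on the outcomes, with event fraction $\bar y\in(0,1)$, and use subsamples with the same event fraction. Replace $P_I\ell_f$ by one minus the empirical AUC in $I$.

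**Corollary 2.** *For a class of at most $e^d$ scores, $d\ge1$, Theorem 1 holds for AUC with $K$ replaced by $K/\{\bar y(1-\bar y)\}$ and*

$$
\sigma^2=\sup_f\{\operatorname{Var}(V_{1f})/\bar y+\operatorname{Var}(V_{0f})/(1-\bar y)\}.
$$

Linear scores in $p$ binary predictors induce $e^{O(p^2)}$ rankings, because rankings correspond to faces of an arrangement of at most $3^p$ hyperplanes in $\mathbb R^p$. Corollary 2 therefore gives a lower confidence limit for the final model's AUC in the tied settings that Takano et al. (2026) could assess only by simulation.

## 3. Limits of internal validation after selection

In the next theorem, there is no penalty and each fitted model minimizes apparent loss.

**Theorem 3.**

*(a) There is a universal $d_0$ such that, for even $n$ and $d_0\le d\le n$, some class of at most $e^d$ models and some $P_0$ give*

$$
R(\widehat f_n)-R(\widehat f_{n/2})\ge d/(20n)
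$$

*both in expectation and with probability at least $0.9$.*

*(b) For $\alpha<1/2$, there are $c>0$ and $d_0$, depending only on $\alpha$, with the following property. For $d_0\le d\le n$, there is a class of at most $e^d$ models such that every interval with coverage at least $1-\alpha$ for $\theta_{\mathrm{FM},n}$ under all distributions has, under some distribution, length at least $c\sqrt{d/n}$ with probability at least $c$.*

*(c) Let $k$ models have independent Bernoulli$(1/2)$ losses. As $n\to\infty$ and then $k\to\infty$, Harrell's correction removes the fraction $2^{-1/2}$ of the optimism. The coverage of OEB and NEB, computed from exact bootstrap distributions at any fixed level, tends to zero.*

The proof is in Appendix D. By (a), no statistic can satisfy both inequalities in (5) with an error of smaller order than $d/n$. The condition $D=O(\sqrt n)$ for root-$n$ accuracy is thus sharp up to a logarithm. For a minimizer, interval (6) has length $O_p(\sqrt{d/n})$, and (b) shows that this worst-case order is unavoidable.

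Part (c) describes choosing the most accurate of $k$ uninformative binary predictors. Park and Lee (2026) found the same fraction $2^{-1/2}$ for AUC in a logistic model with no signal.

## 4. Discussion

The two confidence limits behave differently after selection. Two-sided inference can require length $\sqrt{d/n}$. Nevertheless, one can certify that the final model is at least as good as a stated value, with essentially the precision of a held-out sample. This is the direction usually needed before a model is put into use.

The results have several limitations. They require a bounded loss or AUC and a candidate class fixed in advance, and they do not cover calibration measures. The subsample minimizations must be global, although lower bounds on their values preserve the upper limit in Theorem 1. That limit can be loose when the final model is far from minimizing the chosen criterion. The constants have not been optimized, and we report no simulations. Finally, the optimism of a prespecified smooth model is itself of order $d/n$. For such models at very low events per variable, model-specific methods such as those of Park and Lee (2026) remain necessary.

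## 5. Conclusion

Subsample extrapolation gives a confidence limit for the final model that survives arbitrary selection within a fixed class. For loss minimizers, its conservatism is bounded by the gain from subsample to full sample, sampling error, and a remainder that is optimal up to a logarithm.

## Appendix A. Gaussian approximation of expected maxima

Nearly root-$n$ approximations for probabilities of rectangles under unrestricted covariance were recently obtained by Aronow and Lopatto (2026), Chernozhukov et al. (2026), and Lopes and Masini (2026). We need a version for expected maxima with no lower bound on variances, and we prove it directly. Averaging over exchangeable summands follows Deng and Zhang (2020). Gao and Zhang (2026) also exploit convexity of the softmax selection.

**Lemma A.** *Let $X_1,\dots,X_n$ be independent copies of a centered vector $X\in[-1,1]^k$ with covariance $\Sigma$, where $k\le e^d$ and $d\ge1$. Let $S_n=\sum_iX_i$ and $G\sim N(0,n\Sigma)$. For all $a\in\mathbb R^k$,*

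$$
\bigl|\mathbb E\max_j(a_j+S_{nj})-\mathbb E\max_j(a_j+G_j)\bigr|\le KD.
$$

*Proof.* Put $F(v)=\log\sum_je^{v_j}$, so that $0\le F(v)-\max_jv_j\le d$. Each $\pi_j(v)=e^{v_j-F(v)}$ is log-concave. Along any direction in $[-1,1]^k$, the derivative of $\log\pi_j$ is bounded by 2 and the first three derivatives of $F$ are bounded by $K$.

Let $\nu(w)=2^{-1/2}e^{-\sqrt2|w|}$ be the Laplace density with variance one, and let $U,U_1,U_2,\dots$ be independent with density $\nu$. For a smooth function $q$, write $\|q\|=\int|q'''|\nu$.

*Step 1: an information bound.* Fix $v\in\mathbb R^k$ and $x_1,\dots,x_s\in[-1,1]^k$. Put $V=v+\sum_{l\le s}U_lx_l$ and $q_i(w)=\mathbb E\{F(V)\mid U_i=w\}$. We claim that

$$
\sum_{i=1}^s\|q_i\|\le Kd. \tag{A.1}
$$

Given the weights, draw a label $J$ with probabilities $\pi_j(V)$. Let $\psi_{ij}(w)=\Pr(J=j\mid U_i=w)$ and $u_{ij}=\sqrt{\psi_{ij}}$. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $\psi_{ij}''\le(\psi_{ij}')^2/\psi_{ij}$. Also $q_i'=\sum_jx_{ij}\psi_{ij}$ and $\sum_j\psi_{ij}''=0$. Hence

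$$
|q_i'''|\le\sum_j|\psi_{ij}''|=2\sum_j(\psi_{ij}'')_+\le8\sum_j(u_{ij}')^2. \tag{A.2}
$$

Each $u=u_{ij}$ is log-concave, and $t=|u'(w)|/u(w)\le1$. Moving one unit in the direction in which $u$ decreases multiplies $u$ by at most $e^{-t}\le1-t/2$. Therefore

$$
u'(w)^2\le4\sum_\pm\{u(w\pm1)-u(w)\}^2.
$$

Since $\nu(w\pm1)\le5\nu(w)$, it follows that $\int(u')^2\nu\le96\int(u-c)^2\nu$ for every constant $c$.

Take $c=\sqrt{\Pr(J=j)}$ and sum over $j$. The inequality $\sum_j(\sqrt{p_j}-\sqrt{p_j'})^2\le\sum_jp_j\log(p_j/p_j')$ for probability vectors, together with (A.2), gives $\|q_i\|\le K\,\mathcal I(J;U_i)$, where $\mathcal I$ is mutual information. Independence of the weights gives

$$
\sum_i\mathcal I(J;U_i)\le\mathcal I(J;U_1,\dots,U_s)\le\log k,
$$

which proves (A.1).

*Step 2: interpolation.* Extend $X_1,X_2,\dots$ to an infinite sequence. Let $L_t=\sum_{i\le N_t}U_iX_i$, where $N_t$ is an independent unit-rate Poisson process. Independently, let $Y_t$ be either a unit-rate compound Poisson process with jumps distributed as $X$, or Brownian motion with covariance $t\Sigma$. Put

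$$
V_t=a+L_t+Y_{n-t},\qquad q_t(w)=\mathbb EF(V_t+wX),
$$

where $X$ is independent of $V_t$. Since $X$ is centered, $q_t'(0)=0$.

The generators of these processes give

$$
\frac{d}{dt}\mathbb EF(V_t)=\{\mathbb Eq_t(U)-q_t(0)\}-
\begin{cases}
q_t(1)-q_t(0),&\text{Poisson case},\\
q_t''(0)/2,&\text{Brownian case}.
\end{cases}
$$

We have $\mathbb EU^2=1$ and $\mathbb E(U-w)_+^2=\nu(w)/\sqrt2$ for $w\ge0$. Taylor's formula with integral remainder shows that both $\mathbb Eq_t(U)-q_t(0)$ and $q_t(1)-q_t(0)$ are within $K\|q_t\|$ of $q_t''(0)/2$. The derivative is therefore at most $K\|q_t\|$ in absolute value.

Condition on $Y_{n-t}$, on $N_t=s-1$, and on $X_1,\dots,X_{s-1},X$. The conditional version of $q_t$ is the last of the $s$ functions in Step 1. These $s$ vectors are exchangeable, so (A.1) gives

$$
\|q_t\|\le Kd\,\mathbb E(N_t+1)^{-1}\le Kd/t.
$$

Also $\|q_t\|\le K$. Integrating over $[0,n]$ gives $|\mathbb EF(a+L_n)-\mathbb EF(a+Y_n)|\le KD$ for both choices of $Y$. This proves the lemma with a Poisson$(n)$ number $N$ of summands.

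*Step 3: fixed sample size.* The function $g(s)=\mathbb E\max_j(a_j+S_{sj})$ is nondecreasing by Jensen's inequality. Let $J$ be the smallest maximizing index with $s$ summands. Exchangeability and Hoeffding's maximal inequality give

$$
g(s)-g(s-1)\le\mathbb EX_{sJ}=s^{-1}\mathbb ES_{sJ}\le\sqrt{2d/s}.
$$

Thus $|g(s)-g(n)|\le2\sqrt{2d}\,|s-n|/\sqrt n$, and $\mathbb E|g(N)-g(n)|\le2\sqrt{2d}$. ∎

## Appendix B. Finite-sample bounds

Write $\mathbb G_I(f)=\sqrt{|I|}\{Q_I(f)-Q(f)\}$, with $\mathbb G_n$ for the full sample. Let $\vartheta=\arccos\rho$.

**Lemma B.** *For a deterministic function $a$ on $\mathcal F$ that is bounded above, put*

$$
H(y)=\sup_f\{a(f)-y(f)\},\qquad W=H(\mathbb G_n)-\frac1B\sum_bH(\mathbb G_{I_b}).
$$

*Then $|\mathbb EW|\le KD/\sqrt m$ and, for each sign and each $\alpha\in(0,1)$,*

$$
\Pr\{\pm W>\vartheta\sigma e_\alpha+KD/(\alpha\sqrt m)\}\le\alpha.
$$

*Proof.* Let $\xi$ be standard normal. We first show that, for all real $x$,

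$$
\mathbb E(\pm W-x)_+\le\mathbb E(\vartheta\sigma\xi-x)_++KD/\sqrt m. \tag{B.1}
$$

By convexity, it suffices to treat one fixed subset $I$.

Replace each $f$ by $\widetilde f$, and give each representative the supremum of $a$ over the models it represents. This changes $H(y)$ by at most $\sup_f|y(f)-y(\widetilde f)|$. By (1) and conditional Jensen's inequality, the mean absolute change is at most $d/\sqrt m$ for both $\mathbb G_I$ and $\mathbb G_n$. We may therefore assume that there are $k\le e^d$ models.

Let $X_i=(\ell_f(Z_i)-R(f))_f$, with covariance $\Sigma$. Then

$$
(\mathbb G_n,\mathbb G_I)=m^{-1/2}\Bigl\{\sum_{i\in I}(\rho X_i,X_i)+\sum_{i\notin I}(\rho X_i,0)\Bigr\}.
$$

We also have

$$
\{H(y)-H(y')-x\}_+=\max\{H(y)-x,H(y')\}-H(y').
$$

Each term on the right is a maximum of at most $2k$ shifted coordinates of $-(y,y')$. Apply Lemma A to each of the two sums in turn, conditioning on the other. At a total cost of $KD/\sqrt m$, we may replace $(\mathbb G_n,\mathbb G_I)$ by a centered Gaussian pair with marginal covariances $\Sigma$ and cross-covariance $\rho\Sigma$.

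We now use the rotation argument of Pisier (1986). For independent $G_0,G_1\sim N(0,\Sigma)$, put $G(t)=G_0\cos t+G_1\sin t$. The pair $(G(0),G(\vartheta))$ has the required law, and $\dot G(t)\sim N(0,\Sigma)$ is independent of $G(t)$.

Let $H_\beta(y)=\beta^{-1}\log\sum_f e^{\beta\{a(f)-y(f)\}}$. Since $-\nabla H_\beta$ is a probability vector, $\nabla H_\beta(G(t))^{\mathsf T}\dot G(t)$ is conditionally centered normal with variance at most $\sigma^2$. Jensen's inequality for the integral over $[0,\vartheta]$ gives

$$
\mathbb E\bigl[\pm\{H_\beta(G(\vartheta))-H_\beta(G(0))\}-x\bigr]_+\le\mathbb E(\vartheta\sigma\xi-x)_+.
$$

Letting $\beta\to\infty$ proves (B.1).

Letting $x\to-\infty$ in (B.1) bounds $\pm\mathbb EW$. At $x=\vartheta\sigma z_{1-\alpha}$, the normal expectation equals $\alpha\vartheta\sigma(e_\alpha-z_{1-\alpha})$. Markov's inequality applied to $(\pm W-x)_+$ then gives the tail bound. ∎

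*Proof of Theorem 1.* For (a), take $a=-\sqrt m\,Q$. Then $H(\mathbb G_{I_b})=-\sqrt m\,M_{I_b}$, and (3) becomes

$$
\Delta_n=\frac{W}{(1-\rho)\sqrt n}. \tag{B.2}
$$

For (b), take $a=-\sqrt n\,Q$, so that $H(\mathbb G_n)=-\sqrt n\,M_n$. Evaluating the supremum at $\widehat f_b$ gives

$$
H(\mathbb G_{I_b})\ge-\sqrt n\{(1-\rho)Q(\widehat f_b)+\rho M_{I_b}\}.
$$

Averaging over $b$ yields $T_n-\overline Q\le-W/\{(1-\rho)\sqrt n\}$. Both parts now follow from Lemma B, because

$$
\frac{\vartheta}{(1-\rho)\sqrt n}=\frac{\vartheta\cot(\vartheta/2)}{\sqrt{n-m}}\le\frac2{\sqrt{n-m}},
\qquad
\frac1{(1-\rho)\sqrt{mn}}\le\frac2{\rho(n-m)}.
$$

Corollary 1 follows from $Q(\widehat f_n)\le T_n+\Delta_n$ and part (b). ∎

*Proof of Corollary 2.* Only Lemma B needs to be checked. The Hoeffding decomposition gives

$$
Q_I(f)-Q(f)=m^{-1}\sum_{i\in I}X_i(f)+\mathcal R_I(f).
$$

Here $X_i(f)$ is $\{V_{1f}-R(f)\}/\bar y$ for an event and $\{V_{0f}-R(f)\}/(1-\bar y)$ for a non-event. The remainder is a two-sample average of a bounded kernel that is centered in each argument.

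For independent centered variables and $q\ge2$, the Marcinkiewicz–Zygmund inequality gives $\|\sum_iY_i\|_q\le K\sqrt q\,(\sum_i\|Y_i\|_q^2)^{1/2}$. Applying it conditionally to each outcome group gives

$$
\|\mathcal R_I(f)\|_q\le\frac{Kq}{m\sqrt{\bar y(1-\bar y)}}.
$$

With $q=2d$, this bounds $\mathbb E\max_f|\mathcal R_I(f)|$ by $Kd/\{m\sqrt{\bar y(1-\bar y)}\}$. The same holds for the full sample, with $n$ in place of $m$.

For the linear terms, apply Lemma A to four sums, indexed by outcome and membership in $I$. The summands are bounded by $1/\{\bar y(1-\bar y)\}$. Equal event fractions again give a Gaussian pair with marginal covariances $\Sigma$ and cross-covariance $\rho\Sigma$, where $\max_f\Sigma_{ff}=\sigma^2$. The rest of the proof is unchanged. ∎

## Appendix C. Coverage of the confidence interval

Let $\eta_n=\sup_f|(P_n-P_0)\ell_f|$. Condition (1) and Hoeffding's maximal inequality give $\mathbb E\eta_n\le2\sqrt{d/n}+d/n=o(\epsilon_n)$. We work on the event $\eta_n\le\epsilon_n/4$, whose probability tends to one. On this event,

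$$
\mathcal F_0\subset\widehat{\mathcal F}\subset\{f:Q(f)\le\inf Q+3\epsilon_n\}. \tag{C.1}
$$

Symmetrization and contraction bound the expected uniform error of the sample second moments of $\ell_f$ and $\ell_f-\ell_g$ by $K(\mathbb E\eta_n+n^{-1/2})$. Their sample standard deviations are therefore uniformly consistent.

*Proof of Theorem 2(a).* Let $\sigma_n$ and $\delta_n$ be the largest population standard deviations of $\ell_f$ and $\ell_f-\ell_g$ over $f,g\in\mathcal F_0$. It suffices to work along subsequences on which $(\sigma_n,\delta_n)\to(\sigma_*,\delta_*)$, where $\sigma_*>0$. Fix a deterministic $f_0\in\mathcal F_0$ with $Q(f_0)\le\inf Q+1/n$. Along a further subsequence, $\mathbb G_n(f_0)$ has a centered normal limit with variance at most $\sigma_*^2$.

In (B.2), restricting the supremum to $\mathcal F_0$ leaves $H(\mathbb G_n)$ unchanged, since $2\eta_n/\rho<\epsilon_n$. The restriction can only decrease each $H(\mathbb G_{I_b})$. Complementary pairs give $B^{-1}\sum_b\mathbb G_{I_b}=\rho\mathbb G_n$. Subtracting the coordinate $f_0$ inside each supremum therefore yields

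$$
\sqrt n\,\Delta_n\le-\mathbb G_n(f_0)+\frac{W'}{1-\rho},
$$

where $W'$ is the variable of Lemma B for the functions $\ell_f-\ell_{f_0}$, $f\in\mathcal F_0$.

The losses $(1+\ell_f-\ell_{f_0})/2$ satisfy (1) with the same $d$ after representatives are reselected within $\mathcal F_0$. Since $\vartheta/(1-\rho)<3$ and $D=o(\sqrt n)$, Lemma B gives, for fixed $\gamma,t>0$ with $\gamma<\alpha$ and all large $n$,

$$
\Pr\{W'/(1-\rho)>3e_\gamma\delta_*+t\}\le\gamma.
$$

Put $c=c_\alpha(\sigma_*,\delta_*)$. The function $c_\alpha$ is monotone and positively homogeneous. By (C.1) and uniform consistency, $c_\alpha(\widehat\sigma,\widehat\delta)\ge(1-t)c$ with probability tending to one. Choose $\gamma$ attaining the infimum defining $c$ to within $t$. For small $t$, the limiting probability that the upper limit fails for some $f$ is at most

$$
\gamma+\Pr\{\xi>z_{1-\alpha+\gamma}-t(c+2)/\sigma_*\}\le\alpha+t(c+2)/\sigma_*,
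$$

where $\xi$ is standard normal. Now let $t\downarrow0$.

For the lower limit, every $f$ satisfies

$$
Q(f)\ge Q(f_0)-1/n\ge M_n-\mathbb G_n(f_0)/\sqrt n-1/n.
$$

Failure thus requires $\mathbb G_n(f_0)+n^{-1/2}>z_{1-\alpha}\widehat\sigma$, which has limiting probability at most $\alpha$. ∎

*Proof of Theorem 2(b).* Take $f_0$ to be the stated minimizer and put $\sigma_0^2=\operatorname{Var}(\ell_{f_0})$. By (C.1), $\widehat\delta\to0$ and $\widehat\sigma\to\sigma_0$ in probability. Hence $c_\alpha(\widehat\sigma,\widehat\delta)\to z_{1-\alpha}\sigma_0$.

Asymptotic equicontinuity gives

$$
0\le\sqrt n\{Q_n(f_0)-M_n\}\le\sup_{f\in\mathcal F_0}|\mathbb G_n(f)-\mathbb G_n(f_0)|=o_p(1).
$$

The middle term is always at most $2\sup_f|\mathbb G_n(f)|$, which has bounded second moment for a bounded Donsker class. It therefore tends to zero in mean, and the same holds at sample size $m$. Averaging over complementary pairs gives

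$$
\overline M=Q_n(f_0)+o_p(n^{-1/2})=M_n+o_p(n^{-1/2}).
$$

Substitution into (6) gives the stated endpoints. Finally, $\mathbb G_n(\widehat f)=\mathbb G_n(f_0)+o_p(1)$ gives the limiting coverage. ∎

## Appendix D. Least favorable settings

In each construction, an observation is a vector of independent Bernoulli coordinates $Y_j$.

*Proof of Theorem 3(a).* Put $t=d/4$ and form two groups of models.

- Group A has $\lceil e^t\rceil$ models with losses $Y_j$ and $\Pr(Y_j=0)=e^{-3t/(2n)}$.
- Group B has $\lceil e^{3t}\rceil$ models with losses $\max\{Y_j,1/(2n)\}$ and $\Pr(Y_j=0)=e^{-2t/n}$.

For $t\ge1$, there are at most $e^d$ models. The population loss in B exceeds that in A by at least

$$
e^{-3t/(2n)}-e^{-2t/n}\ge\frac{t}{2n}e^{-1/2}\ge\frac d{16n}.
$$

Call a model perfect on a sample if its coordinate is zero throughout that sample. On the first $n/2$ observations, some model in A is perfect except with probability $\exp(-e^{t/4})$. Every minimizer then belongs to A.

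On all $n$ observations, no model in A is perfect except with probability $2e^{-t/2}$, and some model in B is perfect except with probability $\exp(-e^t)$. Every minimizer then belongs to B, since $1/(2n)<1/n$.

For large $d$, these exceptional probabilities sum to at most $0.1$. Population loss takes only two values, so the expected difference is at least $0.8d/(16n)=d/(20n)$. ∎

*Proof of Theorem 3(b).* Take $k=\lfloor e^d\rfloor$ models with losses $Y_j$. Stirling's formula gives universal $c_1,c_2>0$ such that

$$
\Pr\{\operatorname{Bin}(n,1/2)\le n(1/2-u)\}\ge c_1e^{-c_2nu^2},\qquad0\le u\le1/4. \tag{D.1}
$$

Set

$$
u=\min\{1/4,(2c_2)^{-1/2}\}\sqrt{d/n},\quad
\eta=\frac{1/2-\alpha}{6},\quad
L=\log\frac1\eta,\quad
\delta=\frac{\eta u}{5(L+1)}.
$$

Give the coordinate means independent priors, equal to $1/2-\delta$ with probability $\varepsilon$ and $1/2$ otherwise. The coordinate counts $S_j$ are independent, with a common marginal distribution function $G_\varepsilon$. The log likelihood ratio $\Lambda(s)$ of $\operatorname{Bin}(n,1/2-\delta)$ to $\operatorname{Bin}(n,1/2)$ is affine in $s$ with slope $-\omega$, where

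$$
\omega=\log\frac{1+2\delta}{1-2\delta}\le5\delta\le u.
$$

For $s\le n(1/2-u)$, the ratio of the marginal probabilities at $s-1$ and $s$ is at most $e^\omega s/(n-s+1)\le e^{-3u}$. Thus $G_\varepsilon(s-w)\le e^{-3uw}G_\varepsilon(s)$ for integers $w\ge0$.

Let $s_\varepsilon=\min\{s:kG_\varepsilon(s)\ge L\}$. Since $G_\varepsilon\ge G_0$, (D.1) gives $s_\varepsilon\le n(1/2-u)$ for large $d$. With $w=\lceil L/u\rceil$,

$$
\Pr(\min_jS_j>s_\varepsilon)\le\eta,\qquad
\Pr(\min_jS_j<s_\varepsilon-w)\le Le^{-3uw}\le\eta. \tag{D.2}
$$

The posterior log odds for coordinate $j$ are $\operatorname{logit}\varepsilon+\Lambda(S_j)$. The function $G_\varepsilon(s)$ is continuous in $\varepsilon$ and strictly increasing in $s$. Hence $s_\varepsilon$ takes at most two adjacent values near any given $\varepsilon$. The function $\operatorname{logit}\varepsilon+\Lambda(s_\varepsilon)$ runs from $-\infty$ to $\infty$ with jumps of size at most $\omega$. We may therefore choose $\varepsilon$ at which its absolute value is at most $2\omega$.

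Outside the two events in (D.2), the posterior log odds for the selected model have absolute value at most $(w+2)\omega\le\eta$. Each of its two possible population losses then has posterior probability at most $1/2+\eta$. An interval shorter than $\delta$ contains at most one of them. Averaging coverage over the prior gives

$$
1-\alpha\le\tfrac12+3\eta+\Pr(\text{length}\ge\delta).
$$

Some distribution therefore gives $\Pr(\text{length}\ge\delta)\ge(1/2-\alpha)/2$. ∎

*Proof of Theorem 3(c).* Let $P^\star$ and $P^{\star\star}$ be the outer and inner bootstrap empirical distributions, with minimizers $f^\star$ and $f^{\star\star}$. Define

$$
O_1=(P_0-P_n)\ell_{\widehat f},\qquad
O_2=(P_n-P^\star)\ell_{f^\star},\qquad
O_3=(P^\star-P^{\star\star})\ell_{f^{\star\star}}.
$$

For fixed $k$, the three vectors of differences, multiplied by $2\sqrt n$, converge jointly to independent $N(0,I_k)$ vectors $G_1,G_2,G_3$. Hence $2\sqrt n\,O_s$ converges in distribution to $G_{s,J_s}$, where $J_s$ is the almost surely unique maximizing coordinate of $G_1+\dots+G_s$. Bounded second moments give uniform integrability.

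Given this sum, $G_{s,J_s}$ is normal with mean equal to its maximum divided by $s$, and variance $1-1/s$. Consequently, in the stated order of limits,

$$
O_s\big/\sqrt{\log k/(2n)}\longrightarrow s^{-1/2}\quad\text{in mean}.
$$

The same holds for conditional expectations of $O_s$.

After subtracting apparent loss, the estimand is $O_1$ and Harrell's estimate is $\mathbb E^\star O_2$. By their definitions in Takano et al. (2026), the OEB replicate is $O_2$ and the NEB replicate is $O_2+\mathbb E^\star O_2-\mathbb E^{\star\star}O_3$. The normalized limits are therefore $1$ for the estimand, $2^{-1/2}$ for Harrell's estimate and OEB, and $\sqrt2-3^{-1/2}<1$ for NEB. By Markov's inequality, every fixed conditional quantile has the same limit as its replicate. Both intervals thus lie below the estimand with probability tending to one. ∎
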